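\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\DeclareMathOperator{\PGL}{PGL}

\title[Symmetries of the irrationals with Lagrange value 3]{M\"obius symmetries of the irrationals with Lagrange value exactly 3 and the uniqueness conjecture for Markov numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k(x)$ be the Lagrange value of an irrational number $x$. We determine the rational M\"obius maps $g$ for which $k(x)=k(gx)=3$ has a solution. The determinant of $g$ must be $\pm n^2$, where $n$ runs through an explicit set built from Markov triples. If the Frobenius uniqueness conjecture holds, this is the set of odd parts of Markov numbers. When solutions exist, they form a set with the same generalized Hausdorff measures as $k^{-1}(3)$. We deduce that the uniqueness conjecture is equivalent to the following statement: no three inequivalent elements of $k^{-1}(3)$ are related by rational M\"obius maps. Finally, we construct a probability measure on $k^{-1}(3)$ that vanishes on every non-integral real M\"obius image of $k^{-1}(3)$. Consequently $k^{-1}(3)$, unlike the set of Liouville numbers, has positive and $\sigma$-finite measure for a translation invariant Borel measure.
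\end{abstract}

\maketitle

\section{Introduction}

The quality of the rational approximations to an irrational number $x$ is measured by its \emph{Lagrange value}
\[
k(x)=\limsup_{p/q\to x}\frac{1}{q^2\,|x-p/q|}.
\]
This function is invariant under the group $\Gamma=\PGL_2(\Z)$ of integral M\"obius maps. An element $g\in\PGL_2(\Q)$ is represented by an integer matrix with coprime entries, and we call the absolute value $N$ of its determinant the \emph{level} of $g$. Thus $x\mapsto Nx$ has level $N$, and the translation $T_r(x)=x+r$ has level $n^2$ if $r$ has denominator $n$. A map of level $N$ changes $k(x)$ by a factor of at most $N$ \cite{LS}, but it usually changes the continued fraction of $x$ beyond recognition. The joint behaviour of such continued fractions has been studied by Davenport \cite{Dav}, Mend\`es France \cite{MF}, Cusick and Mend\`es France \cite{CMF} and, recently, Tseng \cite{Ts}.

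The values of $k$ below $3$ are described by Markov's theorem. A \emph{Markov triple} is a solution in positive integers of
\[
m_1^2+m_2^2+m^2=3m_1m_2m,\qquad m_1,m_2\le m,
\]
and its entries, which are pairwise coprime, are \emph{Markov numbers}. The values in question are the numbers $\sqrt{9-4/m^2}$, and they are taken only at quadratic irrationals. The \emph{uniqueness conjecture} of Frobenius asserts that $m$ determines $\{m_1,m_2\}$. See \cite{Aig} for its history.

The first uncountable level set is $k^{-1}(3)$, which has Hausdorff dimension zero \cite{SS}. Moreira, Erazo and Angelini \cite{MEA} computed its Hausdorff measure $\cH^h$ for every dimension function $h$. If
\begin{equation}\label{eq:gauge}
\lim_{\varepsilon\to0}\frac{\log h(\varepsilon)}{\log\varepsilon}=0,
\end{equation}
then $k^{-1}(3)$ is not $\sigma$-finite for $\cH^h$, and otherwise it is $\cH^h$-null. They also compared $k^{-1}(3)$ with the set of Liouville numbers. That set is invariant under rational translations, and by a theorem of Elekes and Keleti \cite{EK} it is null or non-$\sigma$-finite for \emph{every} translation invariant Borel measure. As observed in \cite{MEA}, the set $k^{-1}(3)$ is not invariant under rational translations, and the theorem of \cite{EK} does not apply to it. This leaves two questions. Which rational translates, or more generally which rational M\"obius images, of $k^{-1}(3)$ meet $k^{-1}(3)$? Is there a translation invariant measure that measures $k^{-1}(3)$?

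In this paper we answer both questions. The answer to the first involves the Markov numbers.

\begin{definition}
For a Markov number $m$, let $U_m$ be the set of residues $u$ modulo $m$ such that $m_1\equiv um_2\pmod m$ for some Markov triple $(m_1,m_2,m)$. Let $\cN$ be the set of denominators of the rational numbers
\[
\frac{u-u'}{m},\qquad u,u'\in U_m,
\]
where $m$ runs through all Markov numbers.
\end{definition}

Every $u\in U_m$ satisfies $u^2\equiv-1\pmod m$, and exchanging $m_1$ with $m_2$ replaces $u$ by $-u$. Different pairs $\{m_1,m_2\}$ give different pairs $\pm u$ \cite[Chapter 3]{Aig}. Hence the uniqueness conjecture says exactly that $|U_m|\le2$ for all $m$. Taking $u'=-u$, we see that $\cN$ contains the odd parts
\begin{equation}\label{eq:list}
1,\ 5,\ 13,\ 17,\ 29,\ 89,\ 97,\ 169,\ 233,\ 305,\ 433,\ \dots
\end{equation}
of all Markov numbers, and it contains nothing else if the conjecture holds. Unconditionally, each $n\in\cN$ is an odd divisor of a Markov number, so all its prime factors are congruent to $1$ modulo $4$. Our main theorem is the following.

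\begin{theorem}\label{thm:main}
Let $g\in\PGL_2(\Q)$ have level $N$, and put
\[
S_g=\{x\in\R\setminus\Q:\ k(x)=k(gx)=3\}.
\]
\begin{enumerate}
\item If $N=n^2$ with $n\in\cN$, then $S_g$ is not $\sigma$-finite for $\cH^h$ whenever $h$ satisfies \eqref{eq:gauge}. In particular $\cH^h(S_g)=\cH^h(k^{-1}(3))$ for every dimension function $h$.
\item For every other $N$ the set $S_g$ is empty. Moreover, there is $\varepsilon>0$ such that
\[
\max\{k(x),k(gx)\}>3+\varepsilon
\]
for every irrational $x$ that is not quadratic.
\end{enumerate}
\end{theorem}

So the rational numbers in the difference set $k^{-1}(3)-k^{-1}(3)$ are precisely those whose denominator lies in $\cN$. For instance, $k(x)=3$ forces $k(x+\frac12)>3$, and it forces $k(Nx)>3$ for $2\le N\le24$, while $k(x)=k(25x)=3$ has uncountably many solutions. For a concrete example, let $e_j\to\infty$ and let $x$ have the partial quotients
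\begin{equation}\label{eq:example}
(2211)^{e_1}\,22\,(2211)^{e_2}\,11\,(2211)^{e_3}\,22\,(2211)^{e_4}\,11\cdots,
\end{equation}
the first of which is its integer part. Then $k(x)=k(x+\frac15)=3$.

Call two irrationals \emph{equivalent} if they lie in one orbit of $\Gamma$, and \emph{commensurable} if they lie in one orbit of $\PGL_2(\Q)$. The next result shows that the uniqueness conjecture, which concerns the values of $k$ below $3$, is encoded in the single level set $k^{-1}(3)$.

\begin{theorem}\label{thm:frobenius}
Each commensurability class meets $k^{-1}(3)$ in finitely many equivalence classes, and the supremum of their number is $\sup_m|U_m|$. In particular, the uniqueness conjecture holds if and only if $k^{-1}(3)$ does not contain three commensurable, pairwise inequivalent numbers.
\end{theorem}

We do not prove the uniqueness conjecture. All our theorems are unconditional, and the conjecture is needed only to identify $\cN$ with the list \eqref{eq:list}.

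Theorem \ref{thm:main} shows that Hausdorff measures cannot distinguish $k^{-1}(3)$ from its overlap with $k^{-1}(3)+\frac15$. There is, however, a measure for which all overlaps are negligible, even those produced by real M\"obius maps. This answers the second question.

\begin{theorem}\label{thm:measure}
There is a Borel probability measure $\mu$ on $k^{-1}(3)$ such that
\[
\mu\big(g(k^{-1}(3))\big)=0\qquad\text{for every }g\in\PGL_2(\R)\setminus\Gamma .
\]
Consequently, there is a translation invariant Borel measure $\nu$ on $\R$ with $\nu\big(k^{-1}(3)\cap[0,1)\big)=1$. For this measure $k^{-1}(3)$ has positive and $\sigma$-finite measure.
\end{theorem}

The first two theorems are proved by magnifying around $x$ and $gx$ simultaneously. This produces two bi-infinite continued fractions of Markov value $3$ related by a rational map, and in Section \ref{sec:sigma} we classify such pairs when the value $3$ is attained. Theorems \ref{thm:main} and \ref{thm:frobenius} follow in Section \ref{sec:rational}, and Theorem \ref{thm:measure} is proved in Section \ref{sec:measure}. Two devices are borrowed from elsewhere: recurrence in finite extensions, as in Furstenberg \cite[Chapter 1]{Fur}, and the passage from an overlap of positive measure to an embedding, as in the work of Elekes, Keleti and M\'ath\'e \cite{EKM} on self-similar sets.

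\section{Preliminaries}

\subsection{Continued fractions and M\"obius maps}

A \emph{geodesic} is an ordered pair $\ell=(\eta,\xi)$ of distinct points of $\mathbb{P}^1(\R)$. We write $\hat z\in\R^2$ for a vector representing a point $z$, and $\hat g$ for a matrix of determinant $\pm1$ representing $g\in\PGL_2(\R)$. For $v\in\R^2\setminus\{0\}$ put
\[
H(\ell,v)=\frac{|\det(\hat\eta,\hat\xi)|}{|\det(v,\hat\eta)|\,|\det(v,\hat\xi)|}\in(0,\infty],
\qquad
M(\ell)=\sup_{v\in\Z^2\setminus\{0\}}H(\ell,v).
\]
Then $H(g\ell,\hat gv)=H(\ell,v)$, and $H(\ell,\mathbf e)=|\xi-\eta|$ for $\mathbf e=(1,0)$. The set
\[
\cG_t=\{\ell: M(\ell)\le t\}
\]
is closed, and it is invariant under $\Gamma$ and under exchanging the endpoints. Its elements have irrational endpoints.

For a bi-infinite sequence $\theta$ of positive integers, let
\[
\ell_i(\theta)=\big(-[0;\theta_{i-1},\theta_{i-2},\dots],\ [\theta_i;\theta_{i+1},\dots]\big),\qquad \lambda_i(\theta)=H(\ell_i(\theta),\mathbf e).
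\]
The map $z\mapsto1/(z-\theta_i)$ sends $\ell_i(\theta)$ to $\ell_{i+1}(\theta)$. Composing these maps gives $\gamma_i\in\Gamma$ with $\gamma_i\ell_0(\theta)=\ell_i(\theta)$. For $i\ge1$ we have
\begin{equation}\label{eq:continuant}
|\det(\mathbf e,\hat\gamma_i^{-1}\mathbf e)|=\langle\theta_1,\dots,\theta_{i-1}\rangle ,
\end{equation}
where $\langle\theta_1,\dots,\theta_{i-1}\rangle$ is the denominator of $[0;\theta_1,\dots,\theta_{i-1}]$.

By classical reduction theory \cite[Chapter 1]{CF}, every geodesic with irrational endpoints is $\Gamma$-equivalent to some $\ell_0(\theta)$, and its value $M$ is $\sup_i\lambda_i(\theta)$. We then say that $\theta$ \emph{codes} the geodesic. If two elements of $\cG_t$ have the same first endpoint, then by moving far enough to the left we find a single element of $\Gamma$ that sends them to $\ell_0(\theta)$ and $\ell_0(\theta')$, with $\theta_i=\theta_i'$ for all $i<0$. As in \cite{MEA}, we put
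\[
\Sigma_t=\{\theta:\ \sup\nolimits_i\lambda_i(\theta)\le t\},\qquad K_t=\{[0;\theta_1,\theta_2,\dots]:\theta\in\Sigma_t\}.
\]
The set $K_t$ is compact and forward invariant under the Gauss map. For $t>3$ we have $k^{-1}(3)\subset\Gamma K_t$ \cite[Section 2.2]{MEA}.

A sequence $\gamma_j\in\Gamma$ is a \emph{zoom at $x$ with limit $\ell=(\eta,\xi)$} if $\gamma_j(z,x)\to\ell$ for two different points $z\ne x$. In that case $|\hat\gamma_j\hat x|/|\hat\gamma_j\hat z|\to0$. Since the determinants are $\pm1$, it follows that
\begin{equation}\label{eq:zoom}
|\hat\gamma_j\hat x|\to0,\qquad |\hat\gamma_j\hat x|\,|\hat\gamma_j\hat z|\asymp1 .
\end{equation}
Hence $x$ is irrational, and $\gamma_j\to\eta$ uniformly on compact sets not containing $x$. We will use the following form of the familiar relation between Lagrange and Markov values.

\begin{lemma}\label{lem:zoom}
\begin{enumerate}
\item If a zoom at $x$ has limit $\ell$, then $M(\ell)\le k(x)$.
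\item If $k(x)<\infty$, then some zoom at $x$ has a limit of the form $(y,y+k(x))$ with $y\in[-1,0]$.
\item Let $\gamma_j\in\Gamma$ be such that $\gamma_{j+1}\gamma_j^{-1}$ takes finitely many values. If every subsequence has a further subsequence which is a zoom at $x$ with limit in $\cG_t$, then $k(x)\le t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $z\neq x$. Then $k(x)$ is the upper limit of $H((z,x),v)$ as the direction of $v\in\Z^2\setminus\{0\}$ tends to $x$.

(1) For $v\in\Z^2\setminus\{0\}$ we have $|\det(\hat\gamma_j^{-1}v,\hat x)|=|\det(v,\hat\gamma_j\hat x)|\to0$, so the direction of $\hat\gamma_j^{-1}v$ tends to $x$. Hence $H(\ell,v)=\lim_jH((z,x),\hat\gamma_j^{-1}v)\le k(x)$.

(2) Let $x=[x_0;x_1,\dots]$, and let $\gamma_j$ be the continued fraction map with $\gamma_jx=[x_j;x_{j+1},\dots]$. It sends $\infty$ to $-[0;x_{j-1},\dots,x_1]$ and $x_0$ to $-[0;x_{j-1},\dots,x_2]$. Since $k(x)=\limsup_j(\gamma_jx-\gamma_j\infty)$, a subsequence is the required zoom.

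(3) The hypothesis gives \eqref{eq:zoom} for the whole sequence, and consecutive values of $|\hat\gamma_j\hat x|$ are comparable. Take integer vectors $v_i=s_i\hat x+s_i'\hat z$ whose directions tend to $x$, with $H((z,x),v_i)\to k(x)$. Then $|s_i|\to\infty$ and $s_is_i'$ is bounded. Choose $j(i)\to\infty$ with $|\hat\gamma_{j(i)}\hat x|\asymp1/|s_i|$. The vectors $\hat\gamma_{j(i)}v_i$ are then bounded. Along a subsequence they equal a fixed $v$, and $\gamma_{j(i)}(z,x)\to\ell\in\cG_t$. So $k(x)=H(\ell,v)\le t$.
\end{proof}

By the Smith normal form, the elements of level $N$ form a single double coset of $\Gamma$. It is a finite union of cosets $\Gamma g$.

\subsection{The subshift $\Sigma_3$}

For a Markov number $m$ let
\[
\cY_m=\left\{\frac pm-\frac32\pm\frac{\sqrt{9m^2-4}}{2m}:\ p\in\Z,\ p\bmod m\in U_m\right\},\qquad\cY=\bigcup_m\cY_m .
\]
The set $\cY_m$ is invariant under $y\mapsto -y$, under $y\mapsto y+1$ and under the Galois conjugation $y\mapsto\bar y$. If $y\in\cY_m$ corresponds to $p$, then $y$ and $\bar y$ are the fixed points of
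\begin{equation}\label{eq:Py}
P_y=\begin{pmatrix}p&\dfrac{p(3m-p)-1}{m}\\[6pt] m&3m-p\end{pmatrix}\in\mathrm{SL}_2(\Z).
\end{equation}
The matrix of $T_3P_y^{-1}$ has trace zero, so this map is an involution. Therefore
\begin{equation}\label{eq:involution}
T_3P_y^{-1}\in\Gamma\quad\text{exchanges $y$ and $y+3$.}
\end{equation}

Let $\chi$ be the substitution $a\mapsto22$, $b\mapsto11$, and write $c^T$ for the reversal of a word $c$. We use the following classical facts. They go back to Markov, Frobenius, and Morse and Hedlund; see \cite{Reu06,Reu19}, \cite[Chapter 2]{CF} and \cite[Chapter 2]{Lot}.

\begin{enumerate}
\item[(S1)] $\Sigma_3$ consists of the shifts of the sequences $\chi(s)$, where $s\in\{a,b\}^{\Z}$ is balanced. A balanced word is periodic, skew, or of irrational slope. In the last case it is uniformly recurrent and neither of its tails is eventually periodic.
\item[(S2)] The periods of the periodic balanced words are the Christoffel words $b$, $a$ and $awb$, where $w$ is a central word (in particular a palindrome). Their Markov numbers $m$ are $1$, $2$ and $m(w)=\langle2,\chi(w),2\rangle$. The corresponding purely periodic continued fraction lies in $\cY_m$, and its Markov value is $\sqrt{9-4/m^2}$. Every element of $\cY$ arises in this way, up to sign, conjugation and integer translation.
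\item[(S3)] Up to shifts, the skew words are the words $c^Tba\,c$, where $c$ is $a^\infty$, $b^\infty$, $(wab)^\infty$ or $(wba)^\infty$ with $w$ central. In particular, at most two of them have a given left tail, up to shifts.
\item[(S4)] If $c^Tab\,c$ or $c^Tba\,c$ is balanced of irrational slope, then $c$ is a characteristic Sturmian word. Two distinct balanced words of irrational slope with a common left tail form such a pair $c^Tab\,c$, $c^Tba\,c$.
\item[(S5)] A characteristic word $c$ is the limit of its standard words $s_n$. For large $n$, the word $c$ begins with $s_ns_{n-1}$, and $s_n$ is $w_nab$ or $w_nba$ with $w_n$ central. The numbers $m(w_n)$ and $m(w_{n+1})$ belong to a common Markov triple, so they are coprime.
\end{enumerate}

In a block $\chi(ab)=2211$ or $\chi(ba)=1122$, we call the digit $2$ adjacent to $11$ the \emph{marked digit}. The next lemma translates the facts above into the language of geodesics.

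\begin{lemma}\label{lem:types}
Every $\ell\in\cG_3$ is of exactly one of the following types.
\begin{itemize}
\item \emph{Periodic:} $\ell$ is $\Gamma$-equivalent to $(\bar y,y)$ with $y\in\cY$, and $M(\ell)<3$.
\item \emph{Skew:} $\ell$ is $\Gamma$-equivalent to $(y,y+3)$ with $y\in\cY$.
\item \emph{Sturmian:} $\ell$ is coded by a word of irrational slope, and neither endpoint is quadratic.
\end{itemize}
Moreover, the following hold.
\begin{enumerate}
\item For every $y\in\cY$, the geodesics $(\bar y,y)$ and $(y,y+3)$ belong to $\cG_3$.
\item A Sturmian geodesic $(y,y+3)$ with $y\in(-1,0)$ equals $\ell_0(\theta)$, where $\theta$ is $\chi(c^Tab\,c)$ or $\chi(c^Tba\,c)$, the word $c$ is characteristic, and $\theta_0$ is the marked digit of the central block.
\item Two distinct Sturmian geodesics with the same first endpoint are sent by one element of $\Gamma$ to $(y,y+3)$ and $(y,y-3)$, in some order, for some $y$.
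\end{enumerate}
\end{lemma}

\begin{proof}
For an infinite word $c$ put $y_c=[0;2,\chi(c)]$, so that $[0;1,1,\chi(c)]=1-y_c$. At the marked digit, the words $c_1^Tba\,c_2$ and $c_1^Tab\,c_2$ give the geodesics
\begin{equation}\label{eq:cuts}
(y_{c_1}-1,\ y_{c_2}+2)\qquad\text{and}\qquad(-y_{c_1},\ 3-y_{c_2}),
\end{equation}
respectively. The word with period $awb$ is $c_1^Tba\,c_2$ with $c_1=(wab)^\infty$ and $c_2=(wba)^\infty$. By (S2), the numbers $y_{c_1}-1$ and $y_{c_2}+2$ are conjugate elements of $\cY_{m(w)}$. Also $y_{a^\infty}=\sqrt2-1$ and $y_{b^\infty}=(3-\sqrt5)/2$. Hence $\cY$ is the union of the sets $\pm y_c+\Z$ over the words $c$ in (S3). Since the skew word $c^Tba\,c$ codes $(y_c-1,y_c+2)$, the classification and (1) follow from (S1)--(S3).

In (2) we have $(y,y+3)=\ell_0(\theta)$ for some $\theta\in\Sigma_3$ with $\theta_0=2$. As $\lambda_0(\theta)=3$, a neighbour of $\theta_0$ equals $1$, so $\theta_0$ is a marked digit. Now \eqref{eq:cuts} forces $c_1=c_2$, and (S4) applies.

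In (3) we may assume, by (S4), that the first endpoint is $-[0;\chi(c)]$ and that the second endpoints are $[2;2,1,1,\chi(c)]$ and $[1;1,2,2,\chi(c)]$. The map $z\mapsto1/(z-2)$ sends these three points to $-y_c$, $-y_c+3$ and $-y_c-3$.
\end{proof}

\section{Rational symmetries of $\Sigma_3$}\label{sec:sigma}

Given $\ell=(y,y+3)\in\cG_3$, we determine all $g\in\PGL_2(\Q)$ such that $g\ell\in\cG_3$. Since $M(\ell)=3$, the geodesic $\ell$ is Sturmian or skew. We begin with the Sturmian case.

\begin{lemma}\label{lem:cusp}
Let $\ell=(y,y+3)$ be Sturmian, and let $g\in\PGL_2(\Q)$ satisfy $g\ell\in\cG_3$. Then $\hat g\mathbf e\in\Z^2$.
\end{lemma}

\begin{proof}
The geodesic $\ell'=(y,y-3)$ is obtained from $\ell$ by an integer translation and an exchange of endpoints, so it is Sturmian too. We first show that $g\ell'\in\cG_3$.

The codes of $\ell$ and $\ell'$ have a common left tail. The code of $\ell'$ is uniformly recurrent, so each of its central blocks occurs in this tail. Shifting to these occurrences gives $\gamma_j\in\Gamma$ with
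\begin{equation}\label{eq:recurrence}
\gamma_j\ell\to\ell'\qquad\text{and}\qquad\gamma_j\ell'\to\ell' .
\end{equation}
Let $\Gamma_0\subset\Gamma\cap g^{-1}\Gamma g$ be a normal subgroup of finite index in $\Gamma$. Consider the set of cosets of $\Gamma_0$ that contain a sequence satisfying \eqref{eq:recurrence}. It is non-empty. It is also closed under multiplication: if $(\gamma_j)$ and $(\gamma'_j)$ satisfy \eqref{eq:recurrence}, then so does $(\gamma_j\gamma'_{i(j)})$ when $i(j)$ grows fast enough. Since $\Gamma/\Gamma_0$ is a finite group, this set contains the trivial coset. So we may take $\gamma_j\in\Gamma_0$, and then
\[
g\ell'=\lim_j\,(g\gamma_jg^{-1})\,g\ell\in\cG_3 .
\]

The distinct geodesics $g\ell,g\ell'\in\cG_3$ have the same first endpoint $gy$, which is not quadratic. By Lemma \ref{lem:types}(3), there is $\gamma\in\Gamma$ such that $\gamma g$ sends $y,\,y+3,\,y-3$ to $y',\,y'\pm3,\,y'\mp3$ for some $y'$. A M\"obius map is determined by three values, so $\gamma g(z)=y'\pm(z-y)$. Hence $\hat\gamma\hat g\mathbf e=\pm\mathbf e$.
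\end{proof}

To pass from one lattice vector to the whole lattice, we use the places where $\ell$ almost attains the value $3$.

\begin{lemma}\label{lem:sturmian}
Let $\ell=(y,y+3)$ be Sturmian, and let $g\in\PGL_2(\Q)$ satisfy $g\ell\in\cG_3$. Then $g\in\Gamma$.
\end{lemma}

\begin{proof}
After an integer translation, $\ell=\ell_0(\theta)$ with $\theta$ and $c$ as in Lemma \ref{lem:types}(2). Let $s_n$ and $w_n$ be as in (S5). Let $i_n>0$ be the position in $\theta$ of the marked digit in the last two letters of the prefix $s_n$ of $c$. Put $v_n=\hat\gamma_{i_n}^{-1}\mathbf e$, with $\gamma_i$ as in \eqref{eq:continuant}.

The digits strictly between the positions $0$ and $i_n$ are those of $\chi(w_n)$, preceded by $2$ or $11$ and followed by $2$ or $11$. Replacing $11$ by $2$ at either end does not change a continuant. So \eqref{eq:continuant} gives
\[
|\det(\mathbf e,v_n)|=\langle2,\chi(w_n),2\rangle=m(w_n).
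\]
Since $m(w_n)$ and $m(w_{n+1})$ are coprime, the vectors $\mathbf e$, $v_n$, $v_{n+1}$ generate $\Z^2$.

We claim that $\hat gv_n\in\Z^2$ for all large $n$. Suppose that this fails along a subsequence. Reading outwards from the last two letters of $s_n$, we see $w_n$ on the left and $s_{n-1}$ on the right. Both are prefixes of $c$, and their lengths tend to infinity. So along a further subsequence, $\gamma_{i_n}\ell$ converges to a Sturmian geodesic $\ell_*=(y_*,y_*+3)$. We may also assume that the coset $\Gamma g\gamma_{i_n}^{-1}=\Gamma g_*$ is constant. Then $g_*\gamma_{i_n}\ell\in\Gamma g\ell\subset\cG_3$, and therefore $g_*\ell_*\in\cG_3$. Lemma \ref{lem:cusp} gives $\hat g_*\mathbf e\in\Z^2$. Hence $\hat gv_n=\hat g\hat\gamma_{i_n}^{-1}\mathbf e\in\Z^2$, a contradiction.

Lemma \ref{lem:cusp} also gives $\hat g\mathbf e\in\Z^2$. Thus $\hat g$ is an integer matrix, and its determinant is $\pm1$.
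\end{proof}

Skew geodesics, on the other hand, do have non-integral symmetries.

\begin{lemma}\label{lem:skew}
Let $y\in\cY_m$, $\ell=(y,y+3)$ and $g\in\PGL_2(\Q)$. Then $g\ell\in\cG_3$ if and only if $g\in\Gamma T_r$ for some $r\in\Q$ with $y+r\in\cY_m$. There are exactly $|U_m|$ such cosets, and each has level $n^2$ for some $n\in\cN$.
\end{lemma}

\begin{proof}
The condition is sufficient by Lemma \ref{lem:types}(1). Suppose conversely that $g\ell\in\cG_3$. The endpoints of $\ell$ are quadratic and not conjugate, so the same holds for $g\ell$. Hence $g\ell$ is skew. After multiplying $g$ on the left by an element of $\Gamma$, we have $g\ell=(y',y'+3)$ with $y'\in\cY_{m'}$ for some $m'$. Being rational, $g$ commutes with Galois conjugation, so
\[
g:\ (y,\ y+3,\ \bar y,\ \bar y+3)\longmapsto(y',\ y'+3,\ \bar y',\ \bar y'+3).
\]
One of the cross-ratios of the first quadruple is $(y-\bar y)^2/9$. Therefore $y'-\bar y'=\pm(y-\bar y)$. As $|y-\bar y|=\sqrt{9-4/m^2}$, this gives $m'=m$.

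If the sign is negative, compose $g$ with the involution \eqref{eq:involution} that exchanges $y'$ and $y'+3$, and then with $z\mapsto-z$. This replaces $y'$ by $-y'-3\in\cY_m$ and makes the sign positive. Now $g$ agrees with the translation by $r=y'-y$ at four points. So $g=T_r$, and $r$ is rational.

Finally, let $y$ correspond to the residue $u\in U_m$. A rational $r$ satisfies $y+r\in\cY_m$ exactly when $r\equiv(u'-u)/m\pmod1$ for some $u'\in U_m$. Also $\Gamma T_r=\Gamma T_{r'}$ exactly when $r-r'\in\Z$. This proves the last assertion.
\end{proof}

\section{Rational symmetries of $k^{-1}(3)$}\label{sec:rational}

We first show that the symmetries in Lemma \ref{lem:skew} are realized simultaneously on a large subset of $k^{-1}(3)$. The reason is that each of these translations conjugates the group generated by $P_y$ and $T_3$ into $\Gamma$.

\begin{lemma}\label{lem:construction}
Let $y\in\cY_m$ and let $h$ satisfy \eqref{eq:gauge}. There is a Cantor set $X$ with the following properties.
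\begin{enumerate}
\item $k(x+r)=3$ for all $x\in X$ and all $r\in\Q$ with $y+r\in\cY_m$.
\item For every $\gamma\in\Gamma$, the set $\gamma X$ is not $\sigma$-finite for $\cH^h$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a hyperbolic map $R$, write $R^+$ and $R^-$ for its attracting and repelling fixed points. Choose $P\in\{P_y,P_y^{-1}\}$ with $P^+=y$, and put $Q=T_3P^{-1}T_{-3}$. The points
\[
P^+=y,\qquad P^-=\bar y,\qquad Q^+=\bar y+3,\qquad Q^-=y+3
\]
are distinct. Choose disjoint closed intervals $I_P^\pm$, $I_Q^\pm$ centred at them, so small that $PI_Q^+\cap I_Q^+=\varnothing$ and $QI_P^+\cap I_P^+=\varnothing$. Then choose $e_0$ such that, for $e\ge e_0$ and $\{R,S\}=\{P,Q\}$, the map $R^{\pm e}$ sends $I_S^\pm$ into $I_R^\pm$ and contracts distances there by a factor of at least $2$.

Let $R_j=P$ for odd $j$ and $R_j=Q$ for even $j$. Given integers $e_j\ge e_0$ with $e_j\to\infty$, there are unique points $x_j\in I_{R_j}^+$ such that $x_j=R_j^{e_j}x_{j+1}$ for all $j\geq1$. Put $x=x_1$. We show that $k(x)=3$.

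For $z\in I_Q^-$ define $z_1=z$ and $z_{j+1}=R_j^{-e_j}z_j\in I_{R_j}^-$. Since $e_j\to\infty$, we have $x_j-R_j^+\to0$ and $z_{j+1}-R_j^-\to0$. List the maps
\[
\gamma_{j,i}=R_j^{-i}R_{j-1}^{-e_{j-1}}\cdots R_1^{-e_1},\qquad j\ge1,\quad0\le i<e_j,
\]
in lexicographic order. Consecutive terms differ by a left factor $P^{-1}$ or $Q^{-1}$, and
\[
\gamma_{j,i}(z,x)=\big(R_j^{-i}z_j,\ R_j^{e_j-i}x_{j+1}\big).
\]
Any subsequence has a further subsequence along which $R_j=R$ is constant, and each of $i$ and $e_j-i$ is constant or tends to infinity. Let $S$ be the other one of $P,Q$. Such a subsequence is a zoom at $x$, and its limit is
\[
R^{-i}(S^-,R^+),\qquad R^{e_j-i}(R^-,S^+)\qquad\text{or}\qquad(R^-,R^+),
\]
according to whether $i$ is constant, $e_j-i$ is constant, or neither is. Up to powers of $P$ and $Q$, the limits are therefore
\[
(y+3,y),\qquad(\bar y,\bar y+3),\qquad(\bar y,y),\qquad(y+3,\bar y+3).
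\]
All of them lie in $\cG_3$ by Lemma \ref{lem:types}(1). The first one does occur, and it has $M=3$. Parts (1) and (3) of Lemma \ref{lem:zoom} now give $k(x)=3$.

Let $r\in\Q$ with $y+r\in\cY_m$. By \eqref{eq:Py} we have $T_rP_yT_{-r}=P_{y+r}$, and $T_r$ commutes with $T_3$. So $x+r$ is the number produced by the same construction from $y+r$, with the same exponents. Hence $k(x+r)=3$.

It remains to choose the exponents. By \eqref{eq:gauge}, the numbers
\[
\omega_j=\sup_{0<\varepsilon\le e^{-j}}\frac{|\log h(\varepsilon)|}{|\log\varepsilon|}
\]
tend to zero. Choose a nondecreasing sequence of integers $f_j\ge e_0$ with $f_j\to\infty$ and $\omega_jf_{j+1}\to0$. Let $X$ be the set of points $x$ obtained with $e_j\in\{f_j,f_j+1\}$. Then (1) holds.

Fix $\gamma\in\Gamma$, and let $\pi$ be the distribution of $\gamma x$ when the $e_j$ are chosen by independent fair coin tosses. The maps $P$, $Q$ and $\gamma$ are bi-Lipschitz on $\mathbb P^1(\R)$. By the choice of the intervals, two sequences that first differ at the index $j$ therefore give points at distance at least $\rho_j=\exp(-Cjf_j)$, for a constant $C\ge1$. If $j$ is large and $I$ is an interval with $\rho_{j+1}\le|I|<\rho_j$, then
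\[
\pi(I)\le2^{-j}\le\exp\big(-2C(j+1)f_{j+1}\omega_j\big)\le h(\rho_{j+1})^2\le h(|I|)^2 .
\]
Thus $\cH^{h^2}(\gamma X)>0$. A set of $\sigma$-finite $\cH^h$ measure is $\cH^{h^2}$-null, so (2) follows.
\end{proof}

\begin{remark}\rm
For $m=5$ and $y=[\overline{2;2,1,1}]$ we have $U_5=\{2,3\}$, $p=12$ and $y+\frac15\in\cY_5$. Let $A=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ and $D=\left(\begin{smallmatrix}5&2\\2&1\end{smallmatrix}\right)$ be the matrices of the words $1$ and $22$. Then
\[
P=DA^2=\begin{pmatrix}12&7\\5&3\end{pmatrix},\qquad Q=DPD^{-1}=\begin{pmatrix}-12&65\\-5&27\end{pmatrix}.
\]
So the word $22(2211)^e11$ has matrix $Q^eP$, which explains the example \eqref{eq:example}. Finitely many small exponents do no harm, because $T_{1/5}$ conjugates $P$ and $Q$ into $\Gamma$.
\end{remark}

For the converse direction we transfer symmetries from $x$ to its limit geodesics.

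\begin{lemma}\label{lem:transfer}
Let $\ell$ be the limit of a zoom at $x$, and let $g_1,\dots,g_s\in\PGL_2(\Q)$ be such that the cosets $\Gamma g_i$ are distinct. Then there are $g_i'\in\Gamma g_i\Gamma$ such that the cosets $\Gamma g_i'$ are distinct and $M(g_i'\ell)\le k(g_ix)$.
\end{lemma}

\begin{proof}
Let $(\gamma_j)$ be the zoom. Along a subsequence, each coset $\Gamma g_i\gamma_j^{-1}$ equals a fixed coset $\Gamma g_i'$, and these cosets are distinct. The maps $g_i'\gamma_jg_i^{-1}$ lie in $\Gamma$ and form a zoom at $g_ix$ with limit $g_i'\ell$. Apply Lemma \ref{lem:zoom}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) By the definition of $\cN$, there are $y\in\cY_m$ and a rational $r$ with denominator $n$ such that $y+r\in\cY_m$. The maps $g$ and $T_r$ have the same level, so $g=\gamma_1T_r\gamma_2$ with $\gamma_1,\gamma_2\in\Gamma$. Then $S_g\supset\gamma_2^{-1}X$, with $X$ as in Lemma \ref{lem:construction}. If $h$ does not satisfy \eqref{eq:gauge}, then $S_g\subset k^{-1}(3)$ is $\cH^h$-null by \cite[Theorem 1.1]{MEA}.

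(2) We have $k(x)\ge3$ for every $x\in S_g$ and, by Markov's theorem, for every irrational $x$ that is not quadratic. So it suffices to show that $N=n^2$ with $n\in\cN$ whenever there are irrationals $x_i$ with
\[
3\le k(x_i)\le3+1/i,\qquad k(gx_i)\le3+1/i .
\]
Lemmas \ref{lem:zoom} and \ref{lem:transfer} give $y_i\in[-1,0]$ and $g_i'$ of level $N$ such that $(y_i,y_i+k(x_i))$ and its image under $g_i'$ both lie in $\cG_{3+1/i}$. Along a subsequence, $y_i\to y$ and $\Gamma g_i'=\Gamma g'$ is constant. Then $\ell=(y,y+3)$ and $g'\ell$ lie in $\cG_3$. If $\ell$ is Sturmian, then $N=1$ by Lemma \ref{lem:sturmian}. Otherwise $\ell$ is skew, and Lemma \ref{lem:skew} gives $N=n^2$ with $n\in\cN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frobenius}]
Let $k(x)=3$, and fix a zoom at $x$ with limit $\ell=(y,y+3)\in\cG_3$. Suppose that $g_1x,\dots,g_sx\in k^{-1}(3)$ are pairwise inequivalent, with $g_i\in\PGL_2(\Q)$. Then the cosets $\Gamma g_i$ are distinct, so Lemma \ref{lem:transfer} gives $s$ distinct cosets $\Gamma g'$ with $g'\ell\in\cG_3$. If $\ell$ is Sturmian, then $s=1$ by Lemma \ref{lem:sturmian}. If $\ell$ is skew, with Markov number $m$, then $s\le|U_m|$ by Lemma \ref{lem:skew}.

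Conversely, fix $y\in\cY_m$ and a transcendental point $x$ of the Cantor set in Lemma \ref{lem:construction}. There are $|U_m|$ rationals $r\in[0,1)$ with $y+r\in\cY_m$, and $k(x+r)=3$ for each of them. If $x+r'=\gamma(x+r)$ with $\gamma\in\Gamma$, then $\gamma=T_{r'-r}$ because $x$ is transcendental, and so $r=r'$. Thus these $|U_m|$ commensurable numbers are pairwise inequivalent.
\end{proof}

\section{Invariant measures for $k^{-1}(3)$}\label{sec:measure}

The measure in Theorem \ref{thm:measure} will be carried by continued fractions made of longer and longer runs of $1$'s separated by $22$. The proof is divided into three lemmas, followed by the construction of the measure. Let $\varphi=(1+\sqrt5)/2$. The first lemma says that, for $t$ close to $3$, the geometry of $K_t$ near a point can force that point to be equivalent to $\varphi$.

\begin{lemma}\label{lem:progression}
There is $t_0>3$ with the following property. If $\beta,\beta_1,\beta_2,\ldots\in K_{t_0}$ and $\varphi^{4j}(\beta_j-\beta)$ converges to a nonzero limit, then $\beta\in\Gamma\varphi$.
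\end{lemma}

\begin{proof}
Let $\theta\in\Sigma_t$ and $\ell_0(\theta)=(\eta,\xi)$. Say that $\theta$ \emph{carries a progression in $\cG_t$} if there is a real $\sigma$ with $1\le|\sigma|\le\varphi^4$ such that the points $\xi_j$ defined by
\begin{equation}\label{eq:progression}
\frac{\xi_j-\xi}{\xi_j-\eta}=\sigma\varphi^{-4j},\qquad j\in\Z,
\end{equation}
satisfy $(\eta,\xi_j)\in\cG_t$ for all $j$.

Suppose that the lemma fails for $t_0=t$, with $\varphi^{4j}(\beta_j-\beta)\to\kappa\ne0$. Then $\beta$ has infinitely many partial quotients larger than $1$. Along a subsequence of their positions, the continued fraction maps $\gamma_n$ of $\beta$ form a zoom with limit $\ell_0(\theta)=(\eta,\xi)$, where $\theta\in\Sigma_t$ and $\theta_0\ge2$. We have
\[
\frac{\gamma_nz-\gamma_n\beta}{\gamma_nz-\gamma_n\infty}=\rho_n(z-\beta)
\]
for some real $\rho_n$ with $|\rho_n|\to\infty$. Passing to a further subsequence, choose $j(n)\to\infty$ such that $\rho_n\kappa\varphi^{-4j(n)}\to\sigma$, with $1\le|\sigma|\le\varphi^4$. Then $\gamma_n\beta_{j(n)+j}\to\xi_j$ for each $j$. Since $\beta_i\in K_t$, there is $\eta_i\in[-t-1,-1]$ with $(\eta_i,\beta_i)\in\cG_t$. On this interval $\gamma_n\to\eta$ uniformly. Hence $\theta$ carries a progression in $\cG_t$.

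If the lemma fails for every $t>3$, then by compactness some $\theta\in\Sigma_3$ with $\theta_0=2$ carries a progression in $\cG_3$. Infinitely many elements of $\cG_3$ then start at $\eta$, so $\eta$ is quadratic by Lemma \ref{lem:types}(3): indeed, by (S4) a left tail of irrational slope has at most two balanced continuations. By (S3), the skew geodesics starting at $\eta$ form at most two orbits under the stabilizer of $\eta$ in $\Gamma$. This stabilizer is cyclic, and its orbits accumulate only at $\eta$ and $\bar\eta$. Since $\xi_j\to\xi$ as $j\to+\infty$, we get $\xi=\bar\eta$. Thus $\theta$ is periodic and every $(\eta,\xi_j)$ is skew.

In the coordinate used in \eqref{eq:progression}, the stabilizer is generated by multiplication by $\Lambda$ or $-\Lambda$, where $\Lambda$ is the square of the largest eigenvalue of the matrix of the minimal period of $\theta$. Two of the points $\xi_0,\xi_1,\xi_2$ lie in the same orbit, so $\varphi^4$ or $\varphi^8$ is a positive power of $\Lambda$. If the minimal period is $2$, then $\Lambda=3+2\sqrt2$, and this is impossible. Otherwise a rotation of the period begins with $2211$. Its matrix then has trace at least $12$, so $\Lambda>121>\varphi^8$. This is again a contradiction.
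\end{proof}

From now on $K=K_{t_0}$. Recall that $A=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ and $D=\left(\begin{smallmatrix}5&2\\2&1\end{smallmatrix}\right)$. For $f\ge1$, the maps $A^2$ and $DA^{2f}$ are contractions of $[1,3]$ with disjoint images. Let $C_f$ be their attractor, and let $\mu_f$ be the Bernoulli measure on $C_f$ with weights $(\frac12,\frac12)$.

\begin{lemma}\label{lem:embedding}
If $g\in\PGL_2(\R)$ and $gC_f\subset K$, then $g\in\Gamma$.
\end{lemma}

\begin{proof}
Let $B$ be the set of points $w\varphi$, where $w$ is a finite, possibly empty, product of $A^2$ and $DA^{2f}$. It is a dense subset of $C_f$, and it contains $\varphi$ and $D\varphi$. The map $A^2$ has derivative $\varphi^{-4}$ at its attracting fixed point $\varphi$. So Lemma \ref{lem:progression} applies to $\beta=gw\varphi$ and $\beta_j=gwA^{2j}D\varphi$, and it gives
\[
gB\subset\Gamma\varphi .
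\]

We show next that $g$ is rational. It sends three points of $\Q(\sqrt5)$ into $\Q(\sqrt5)$, so it is defined over this field. Let $\bar g$ be its Galois conjugate. Every $\alpha\in\Gamma\varphi$ is a root of an integer quadratic polynomial of discriminant $5$, and $|\alpha-\bar\alpha|=\sqrt5/q$ if the leading coefficient is $\pm q$. Hence $\alpha_i-\bar\alpha_i\to0$ for every bounded sequence of distinct points $\alpha_i\in\Gamma\varphi$. Given $x\in C_f$, choose distinct $\alpha_i\in B$ tending to $x$, and apply this observation to $(\alpha_i)$ and to $(g\alpha_i)$. We get
\[
\bar gx=\lim_i\bar g\bar\alpha_i=\lim_i\overline{g\alpha_i}=gx .
\]
So $\bar g=g$, that is, $g\in\PGL_2(\Q)$.

Represent $g$ by an integer matrix $G$ with coprime entries. For $\alpha\in\Gamma\varphi$, let $A_\alpha$ be the unique rational matrix that has the eigenvalue $\varphi$ in the direction $\alpha$. It is conjugate to $A$ in $\mathrm{GL}_2(\Z)$, so it is an integer matrix. By uniqueness, $GA_\alpha=A_{g\alpha}G$ for $\alpha\in B$.

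Suppose that a prime $p$ divides $\det G$. The kernel of $G$ modulo $p$ is then a line, and it is invariant under $A_\varphi=A$ and under $A_{D\varphi}=DAD^{-1}$. The invariant lines of these two matrices are the zeros of
\[
X^2-XY-Y^2\qquad\text{and}\qquad X^2-7XY+11Y^2,
\]
respectively. So there is $\tau\in\Z/p\Z$ with $\tau^2-\tau-1=0$ and $6(\tau-2)=0$. The first equation has no solution if $p$ is $2$ or $3$, and it is never satisfied by $\tau=2$. This contradiction shows that $\det G=\pm1$.
\end{proof}

\begin{lemma}\label{lem:null}
If $g\in\PGL_2(\R)\setminus\Gamma$, then $\mu_f(g^{-1}K)=0$.
\end{lemma}

\begin{proof}
For $x\in C_f$, let $s_1,s_2,\ldots\in\{A^2,DA^{2f}\}$ be its address, and put $w_n=s_1\cdots s_n$. By the martingale theorem, for $\mu_f$-almost every $x\in g^{-1}K$ we have
\begin{equation}\label{eq:density}
\mu_f\big((gw_n)^{-1}K\big)\to1 .
\end{equation}
We show that every such $x$ is fixed by an element of $\Gamma g$. This suffices, because $\Gamma g$ is countable and does not contain the identity, and $\mu_f$ has no atoms.

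For large $n$, the set $J_n=gw_n[1,3]$ is a short interval containing $gx\in K$. Take the smallest continued fraction cylinder containing $J_n$, and let $\gamma_n\in\Gamma$ be the corresponding branch of an iterate of the Gauss map. Since $gx$ has bounded partial quotients, this cylinder has length comparable to $|J_n|$. By bounded distortion, the maps $g_n=\gamma_ngw_n$ stay in a compact subset of $\PGL_2(\R)$.

The set $K$ is forward invariant under the Gauss map, so \eqref{eq:density} gives $\mu_f(g_n^{-1}K)\to1$. As $K$ is closed, every limit point $g_*$ of $(g_n)$ satisfies $\mu_f(g_*^{-1}K)=1$, and hence $g_*C_f\subset K$. By Lemma \ref{lem:embedding}, $g_*\in\Gamma$. Therefore there are $u_n\in\Gamma gw_n$ that converge to the identity.

Both $u_{n+1}$ and $s_{n+1}^{-1}u_ns_{n+1}$ lie in the coset $\Gamma gw_{n+1}$, and both converge to the identity. Since $\Gamma$ is discrete, they are equal for all $n$ from some $n_0$ on. Thus
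\[
u_{n_0}\,s_{n_0+1}\cdots s_n=s_{n_0+1}\cdots s_n\,u_n\qquad(n>n_0).
\]
Evaluate both sides at the point $2$ and let $n\to\infty$. The intervals $s_{n_0+1}\cdots s_n[1,3]$ shrink to $w_{n_0}^{-1}x$, so $u_{n_0}$ fixes this point. Hence $x$ is fixed by $w_{n_0}u_{n_0}w_{n_0}^{-1}\in\Gamma g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
Write the open set $\PGL_2(\R)\setminus\Gamma$ as an increasing union of compact sets $\Omega_f$, $f\ge1$. We construct a random continued fraction in stages. At stage $f$ we append $n_f\geq1$ independent blocks, each equal to $11$ or $22\,1^{2f}$ with probability $\frac12$. The matrices of these blocks are $A^2$ and $DA^{2f}$.

Suppose that $n_1,\dots,n_{f-1}$ have been chosen. Let $W_f\subset\Gamma$ be the finite set of possible products of the matrices from the earlier stages. The set $\Omega_fW_f$ is compact and disjoint from $\Gamma$. For $g$ in this set, let $F_n(g)$ be the probability that $gw[1,3]$ meets $K$, where $w$ is a random product of $n$ factors from $\{A^2,DA^{2f}\}$. The functions $F_n$ are upper semicontinuous, and they decrease to $\mu_f(g^{-1}K)$, which is zero by Lemma \ref{lem:null}. By Dini's theorem we can choose $n_f$ such that $F_{n_f}\le1/f$ on $\Omega_fW_f$.

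Let $\mu$ be the distribution of the resulting number $x\in[1,3]$. Almost surely, its partial quotients consist of infinitely many blocks $22$, separated by runs of $1$'s whose lengths tend to infinity. Such a number has $k(x)=3$ \cite[Section 3]{MEA}. So $\mu(k^{-1}(3))=1$.

Conditioning on the stages before $f$, we get $\mu(g^{-1}K)\le1/f$ for all $g\in\Omega_f$. Hence $\mu(gK)=0$ for every $g\notin\Gamma$. Since $k^{-1}(3)\subset\Gamma K$, we conclude that
\[
\mu\big(g(k^{-1}(3))\big)\le\sum_{\gamma\in\Gamma}\mu(g\gamma K)=0\qquad\text{for every }g\notin\Gamma .
\]

Finally, for a Borel set $E\subset\R$ put
\[
\nu(E)=\sum_{s\in\R}\mu(E+s),
\]
where the sum is the supremum of its finite subsums. Being a sum of measures, $\nu$ is a Borel measure, and it is clearly translation invariant. For $E=k^{-1}(3)\cap[0,1)$, all terms with $s\notin\Z$ vanish. The remaining terms add up to $\mu(k^{-1}(3))=1$.
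\end{proof}

\end{document}
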